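# Nondegenerate bright solitons with quadratically many humps in the $N$-coupled nonlinear Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nondegenerate fundamental bright soliton of the $N$-coupled nonlinear Schrödinger (CNLS) equations of Manakov type has been described as an $N$-humped pulse. We prove that, when the velocities of the modes are allowed to differ, the number of humps is bounded neither by $N$ nor by any fixed multiple of $N$. For every $N\ge3$ we construct solutions with at least $2N-2$ humps, either in the total intensity or in a single mode. Thus the 3-CNLS system admits four humps and the 4-CNLS system admits six. We then construct solutions whose total intensity has at least $N^2/2000$ humps, and solutions in which half of the modes each have a number of humps of order $N^2$. The profiles persist under small changes of the parameters and of the launched field.

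&nbsp;

A pulse that carries several peaks in one time slot can represent more than one bit. This idea underlies coding with soliton molecules [1], and it is one of the reasons for studying multi-hump vector solitons in multimode fibers. A basic question about any such family of pulses is how many peaks a given number of modes can support.

For the Manakov system [2] and its $N$-component extension, stationary multi-hump solutions go back to Nogami and Warke [3] and to the partially coherent solitons of Akhmediev, Królikowski and Snyder [4]. Nondegenerate solitons, with a different complex wave number in each mode, were studied in [5, 6]. Ramakrishnan, Stalin and Lakshmanan [7] obtained the $N$-component solution in Gram determinant form. They exhibited three humps for $N=3$ and four for $N=4$, and described the general profile as $N$-humped. The review [8] likewise identifies the number of humps with the number of wave numbers. More recently, the real stationary solutions have been classified for all $N$ [9], and nonlinear stability has been proved for two components [10]. Arbitrarily many humps are known on a plane wave background [11], which is a different setting. We know of no earlier example of the bright soliton of [7] with more than $N$ humps.

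In this letter we show that this soliton can have a number of humps of order $N^2$. The model is
$$
iq_{j,z}+q_{j,tt}+2\sum_{p=1}^N|q_p|^2q_j=0,\qquad j=1,\dots,N. \tag{1}
$$
Take distinct wave numbers $k_j=(b_j+iv_j)/2$ with $b_j>0$, and nonzero complex constants $\alpha_j$. Here $b_j$ is the inverse width and $v_j$ is the velocity of mode $j$. Put $\eta_j=k_jt+ik_j^2z$, $w_j=|\alpha_j|^2/b_j^2$ and
$$
x_j=w_je^{b_j(t-v_jz)},\qquad 
A_{jl}=\left|\frac{k_j-k_l}{k_j+k_l^*}\right|^2=1-\frac{4b_jb_l}{(b_j+b_l)^2+(v_j-v_l)^2}. \tag{2}
$$
For subsets $S\subset\{1,\dots,N\}$ define
$$
W_S=\prod_{j\in S}x_j\prod_{j<l,\ j,l\in S}A_{jl},\qquad f=\sum_SW_S,\qquad f_\lambda=\sum_SW_S\prod_{l\in S}\frac{\lambda-k_l}{\lambda+k_l^*}. \tag{3}
$$
Expanding the Gram determinants of [7] in principal minors and using Cauchy's determinant formula, the nondegenerate fundamental soliton and its total intensity are
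$$
q_j=\alpha_je^{\eta_j}\frac{f_{k_j}}{f},\qquad I=\sum_j|q_j|^2=\partial_t^2\ln f. \tag{4}
$$
The intensities depend only on the freely chosen parameters $(b_j,v_j,w_j)$. Since $f$ is a positive sum of real exponentials, $I$ contains no interference fringes.

A *hump* is a strict local maximum in $t$. We count humps at $z=0$, and primes denote $t$-derivatives. Our results are the following.

**Theorem 1.** *For every $N\ge3$ there is a solution (4) whose total intensity has at least $2N-2$ humps. There is also one in which a single mode has at least $2N-2$ humps. In both cases $N-1$ of the modes have the same velocity.*

**Theorem 2.** *For every $N\ge3$ there is a solution (4) whose total intensity has at least $N^2/2000$ humps. For every $N\ge6$ there is one in which each of $\lfloor N/2\rfloor$ modes has more than $N^2/8000$ humps.*

Two elementary facts are used throughout. First, a real analytic function $J$ has at least $h$ humps if and only if there are points $\xi_0<\xi_1<\dots<\xi_{2h}$ with
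$$
J(\xi_{2r-1})>\max\{J(\xi_{2r-2}),J(\xi_{2r})\},\qquad r=1,\dots,h. \tag{5}
$$
Hence, if analytic functions converge pointwise to $J$, they eventually have at least $h$ humps too.

Second, regard $W_S/f$ as the probability of the set $S$, and let $X=\sum_{j\in S}b_j$. Then $\partial_t^r\ln f$ is the $r$th cumulant of $X$. In particular, $I$ is the variance of $X$. Moreover, each derivative of $I$ is bounded in terms of $\sum b_j$ alone.

The first lemma lets us add intensities, and copy a total intensity into one mode.

**Lemma 1.** *(a) Let several solutions (4) have total intensities $I_0,I_1,\dots$. Combine all their modes into one solution, after adding $aV$ to every velocity of the $a$th solution. As $V\to\infty$, the total intensity tends pointwise to $\sum_aI_a$.*

*(b) Let a solution have total intensity $I$, and suppose that $I+\rho(t-t_0)^2$ has at least $h$ humps, where $\rho>0$. Add a mode with $v_0=V$, $b_0=4\sqrt\rho/V$ and $w_0=e^{-b_0t_0}$. For large $V$, $|q_0|^2$ has at least $h+1$ humps. As $V\to\infty$, the total intensity and the intensities of the old modes tend pointwise to their original values.*

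*Proof.* (a) The factors $A_{jl}$ within each solution are unchanged, and the others tend to 1. So the coefficients of $f$ converge to those of the product of the individual functions $f$.

(b) Let $f$ and $f_\lambda$ refer to the old modes. Since $A_{0l}=1+O(V^{-3})$, the new denominator in (4) is $f(1+x_0)[1+O(V^{-3})]$. Write $(k_0-k_l)/(k_0+k_l^*)=e^{\zeta_l}$. Then
$$
\operatorname{Re}\zeta_l=\tfrac12\ln A_{0l}=O(V^{-3}),\qquad \operatorname{Im}\zeta_l=2b_l/V+O(V^{-2}).
$$
The ratio $f_{k_0}/f$ is the mean of $\exp\sum_{l\in S}\zeta_l$. Therefore
$$
|f_{k_0}/f|^2=1-4V^{-2}\operatorname{Var}X+O(V^{-3}).
$$
Also $4x_0/(1+x_0)^2=1-4\rho(t-t_0)^2/V^2+O(V^{-4})$. Together these give
$$
\frac{4|q_0|^2}{b_0^2}=1-\frac4{V^2}\left[I+\rho(t-t_0)^2\right]+O(V^{-3}).
$$
The bracket tends to $+\infty$ as $|t|\to\infty$, so it has at least $h+1$ strict local minima. By (5), these give $h+1$ humps of $|q_0|^2$.

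Finally, $(k_j-k_0)/(k_j+k_0^*)\to1$. So the numerator and denominator of an old $q_j$ acquire the same limiting factor $1+x_0$, while $|q_0|^2\to0$. ∎

The main device is a very narrow mode, which we call a *gate*. On its right, the other modes are displaced by the usual collision shift [2]. We need this fact with a very small error.

**Lemma 2.** *Let the parameters depend on $\epsilon\to0$, with the number of modes fixed. Let $K$ of the modes, labelled $l=1,\dots,K$, be gates with $w_l=e^{-b_lt_l}$ and $t_1<\dots<t_K$. Suppose that all $b_j$, and all $1/A_{jl}$ for pairs containing a gate, are bounded by a fixed power of $1/\epsilon$. Let $f^{[p]}$ be the function $f$ of the remaining modes, with each $w_j$ replaced by $w_j\prod_{l\le p}A_{jl}$.*

*If $t$ lies to the right of exactly $p$ gates, and $b_l|t-t_l|\ge c/\epsilon$ for all gates and some fixed $c>0$, then*
$$
\partial_t^r\ln f=\partial_t^r\Big[t\sum_{l\le p}b_l+\ln f^{[p]}\Big]+O(\epsilon^\infty),\qquad r=1,2,3.
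$$
*Here $O(\epsilon^\infty)$ means smaller than every power of $\epsilon$.*

*Proof.* Write $S=S_0\cup G$, where $G$ is the set of gates in $S$, and put $G_p=\{1,\dots,p\}$. If $G\ne G_p$, the ratio $W_{S_0\cup G}/W_{S_0\cup G_p}$ is at most $e^{-c/\epsilon}$ times a fixed power of $1/\epsilon$. Thus $G\neq G_p$ has probability $O(\epsilon^\infty)$.

Since $X$ is bounded by a power of $1/\epsilon$, conditioning on $G=G_p$ changes its first three cumulants by $O(\epsilon^\infty)$. The conditional cumulants are the derivatives displayed on the right. ∎

We start with the construction that already applies to the 3-CNLS and 4-CNLS systems. Two broad modes are balanced so that their combined intensity has a horizontal inflection point. Each gate then contributes its own hump and also makes a shallow hump reappear further to the right.

*Proof of Theorem 1.* A single mode centred at $t_*$ has intensity $b^2(1-T^2)/4$, where $T=\tanh[b(t-t_*)/2]$. Its first three derivatives are
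$$
-\frac{b^3}{4}T(1-T^2),\qquad \frac{b^4}{8}(1-T^2)(3T^2-1),\qquad \frac{b^5}{4}T(1-T^2)(2-3T^2).
$$
Let $\Phi$ be such an intensity with inverse width 1 and $T(0)=\theta\in(0,1/\sqrt3)$. Let $R$ be another, with inverse width $b$ and $T(0)=-\sqrt{2/3}$. The first two derivatives of $\Phi+R$ vanish at $t=0$ when
$$
\sqrt{2/3}\,b^3=3\theta(1-\theta^2),\qquad b^4=3(1-\theta^2)(1-3\theta^2).
$$
The first equation gives the smaller value of $b$ as $\theta\to0$, and the larger one as $\theta\to1/\sqrt3$. So the two equations have a common solution, which we fix. Since $R'''(0)=0$, we obtain for small $t$ and $s$
$$
\Phi'(t-s)+R'(t)=a t^2+c s+O(|t|^3+|st|+s^2), \tag{6}
$$
where $a=\Phi'''(0)/2>0$ and $c=-\Phi''(0)>0$.

Put $K=N-2$ and $s_p=-(a/c)(K+1-p)^2\epsilon^2$ for $p=0,\dots,K$. Form a solution with $K+1$ modes, all of velocity zero. One mode has the parameters of $\Phi(t-s_0)$. The others are gates with
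$$
b_l=\coth\frac{s_l-s_{l-1}}4,\qquad t_l=\left(l-K-\tfrac32\right)\epsilon .
$$
The $b_l$ are asymptotic to distinct multiples of $\epsilon^{-2}$, so the factors $A_{ll'}$ between gates have positive limits. The factor between gate $l$ and the broad mode is $e^{-(s_l-s_{l-1})}$. Hence Lemma 2 applies, and $f^{[p]}$ has intensity $\Phi(t-s_p)$.

Let $I$ be the total intensity of this solution, and put $J=I+R$. The points $t_p^\pm=(p-K-1\pm\frac14)\epsilon$ lie to the right of exactly $p$ gates, at distance at least $\epsilon/4$ from every gate. By (6),
$$
J'(t_p^\pm)=a\epsilon^2\left[(K+1-p\mp\tfrac14)^2-(K+1-p)^2\right]+O(\epsilon^3).
$$
This is positive at $t_p^-$ and negative at $t_p^+$. So for small $\epsilon$, each of the $K+1$ intervals $(t_p^-,t_p^+)$ contains a hump.

By Lemma 2 with $r=1$, the integral of $I$ over $(t_{l-1}^+,t_l^-)$ is $b_l+O(1)$. By the case $r=2$, $J$ is bounded at the endpoints. Hence each of these $K$ intervals also contains a hump.

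Finally, fix a small $t_\dagger>0$ with $(\Phi+R)'(t_\dagger)>0$. Then $J'(t_\dagger)>0$ for small $\epsilon$. As $J$ is positive and decays at infinity, it has one more hump beyond $t_\dagger$. Thus $J$ has at least $2K+2=2N-2$ humps. We now fix $\epsilon$ and add the mode $R$ by Lemma 1(a). This proves the first claim.

For the second claim, replace $R$ by the parabola $\rho(t-t_0)^2$ with the same first two derivatives at $t=0$. Then $\rho>0$, and (6) still holds. The first $2K+1$ humps of $J$ are obtained as before. Lemma 1(b) supplies an $N$th mode with at least $2K+2$ humps. ∎

One gate therefore gives four humps in the 3-CNLS system, and two gates give six in the 4-CNLS system.

To reach quadratic growth, each gate must produce many humps. This requires backgrounds that are flat to high order and can be adjusted freely. We obtain them from Marchenko's parametrization of reflectionless potentials by positive measures [12]. The moment recursion below is known in that setting [13]. We include a proof of the precise statement needed.

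**Lemma 3.** *Let $n\ge2$. There is a continuous family of $n$-mode solutions with all $v_j=0$, indexed by $y=(y_1,\dots,y_{2n-2})$ near $0$, such that $\partial_t^rI(0)=y_r$ for $1\le r\le2n-2$.*

*Proof.* For real wave numbers $0<k_1<\dots<k_n$, put
$$
P(\lambda,t)=\frac{f_\lambda}{f}\prod_l(\lambda+k_l),\qquad \psi=e^{\lambda t}P .
$$
The function $P$ is a monic polynomial of degree $n$ in $\lambda$. Add a mode of real wave number $\lambda$ to (4), and let its constant $\alpha$ tend to zero. Equation (1) then gives $\psi_{tt}+2I\psi=\lambda^2\psi$.

Consequently $u=-P_t/P=\sum_{r\ge0}\mu_r(t)\lambda^{-r-1}$ satisfies $u_t=2I-2\lambda u+u^2$. That is,
$$
\mu_0=I,\qquad \mu_r'=-2\mu_{r+1}+\sum_{p+p'=r-1}\mu_p\mu_{p'} . \tag{7}
$$
It follows that $\partial_t^rI$ equals $(-2)^r\mu_r$ plus a polynomial in $\mu_0,\dots,\mu_{r-1}$. We next show that the numbers $\mu_r(0)$ can be prescribed.

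Comparing the terms $S$ and $S\cup\{j\}$ in (3) gives
$$
\psi(-k_j,t)=c_j\psi(k_j,t),\qquad c_j=-w_j\prod_{l\ne j}\frac{k_l-k_j}{k_l+k_j}. \tag{8}
$$
The constant $c_j$ has sign $(-1)^j$.

A real polynomial $D$ of degree less than $n$ with $D(-k_j)=c_jD(k_j)$ for all $j$ must vanish. Indeed, let $d$ be its coefficient of $\lambda^{n-1}$. Lagrange interpolation of $D(\lambda)D(-\lambda)$ in the variable $\lambda^2$ gives
$$
(-1)^{n-1}d^2=\sum_j\frac{c_jD(k_j)^2}{\prod_{l\ne j}(k_j^2-k_l^2)} .
$$
Every nonzero term on the right has sign $(-1)^n$. So all $D(k_j)$ vanish, and $D=0$.

Now take $\sigma_l>0$ and real $\tau_l$ with $0<|\tau_1|<\dots<|\tau_n|$. Put
$$
F(\lambda)=\lambda-\sum_l\frac{\sigma_l}{\lambda-\tau_l},\qquad P_0(\lambda)=\prod_l(\lambda-\tau_l).
$$
Define the $k_j$ as the positive roots of $\sum_l\sigma_l/(\lambda^2-\tau_l^2)=1$. They satisfy $F(k_j)=F(-k_j)$ and $|\tau_1|<k_1<|\tau_2|<\dots<|\tau_n|<k_n$. The ratio $P_0(-k_j)/P_0(k_j)$ therefore has sign $(-1)^j$, and we choose $w_j>0$ so that it equals $c_j$.

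By (8), both $P(\cdot,0)-P_0$ and $\psi_t(\cdot,0)-P_0F$ satisfy the conditions imposed on $D$. The first has degree less than $n$, so it vanishes. The second then also has degree less than $n$, so it vanishes too. Hence $\psi_t/\psi=F$ at $t=0$, which means
$$
\mu_r(0)=\sum_l\sigma_l\tau_l^r .
$$
The parameters $k_j,w_j$ depend continuously on $\sigma_l,\tau_l$.

By the Catalan recurrence, the sequence $\mu_{2r}=\frac{2}{r+1}\binom{2r}{r}$, $\mu_{2r+1}=0$ is a stationary solution of (7). Its terms are the mean values of $4\sin^2\vartheta\,(2\cos\vartheta)^r$ over a period. The trapezoidal rule with $2n+1$ points computes these means exactly for $r\le2n-2$. So they are reproduced, up to that order, by
$$
\tau_l=2\cos\frac{2\pi l}{2n+1},\qquad \sigma_l=\frac8{2n+1}\sin^2\frac{2\pi l}{2n+1},\qquad l=1,\dots,n .
$$
These $|\tau_l|$ are nonzero and distinct, and we may relabel them in increasing order. For this choice, $\partial_t^rI(0)=0$ for $1\le r\le2n-2$.

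The Jacobian of $(\sigma,\tau)\mapsto(\mu_0,\dots,\mu_{2n-1})$ is, up to sign, $\prod\sigma_l$ times a confluent Vandermonde determinant, so it is nonzero. The map from the moments to the derivatives of $I$ is triangular and invertible. The inverse function theorem completes the proof. ∎

We now turn to the general construction. A collection of $O(m)$ broad modes is tuned so that its total intensity is almost constant near $t=0$. A gate shifts these modes by amounts that depend on their velocities, and so disturbs the cancellation. The disturbance is arranged to be a Taylor polynomial of a cosine, whose frequency is set by the velocity of the gate. The same broad modes can then be used again by each new set of gates.

**Proposition.** *For all integers $m,K\ge1$ there is a solution (4) with $108m+15+4K$ modes whose total intensity has at least $mK$ humps.*

*Proof.* Put $M=18m$ and $n=27m+6$, so that $2n=3M+12$. Let
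$$
\delta=\epsilon^{M+1},\qquad \nu=\epsilon^{M+7}.
$$
All implied constants below may depend on $m$ and $K$, but not on $\epsilon$.

*Step 1: the target profile.* For $j=1,\dots,M+1$, let $d_j=(-1)^m/\prod_{j'\ne j}(j-j')$, where $j'$ runs over the same range. These are divided difference weights. They satisfy $|d_j|\le1$, and $\sum_jd_jj^r$ equals $0$ for $r<M$ and $(-1)^m$ for $r=M$. Expanding in powers of $\epsilon j$, for fixed $s$ and $\omega>0$, gives
$$
\sum_j\frac{d_je^{j\epsilon s}}{1+j^2\epsilon^2/\omega^2}=\epsilon^M\omega^{-M}C(\omega s)+O(\epsilon^{M+1}),\qquad C(\xi)=\sum_{r=0}^{M/2}\frac{(-1)^r\xi^{2r}}{(2r)!}. \tag{9}
$$
We use the classical fact that this polynomial follows the cosine through a number of oscillations proportional to its degree. For $0<\xi\le2\pi m$,
$$
|C(\xi)-\cos\xi|\le\frac{\xi^{M+2}}{(M+2)!}<\left(\frac{e\xi}{M+2}\right)^{M+2}<1,
$$
because $2\pi e<18$. So $C(r\pi)$ has sign $(-1)^r$ for $1\le r\le2m$.

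Let $\omega_l=(4m)^{-l}$ and $s_{p,r}=r\pi/\omega_p$. Choose $0<\beta_1<\dots<\beta_K$ successively, each so large that
$$
\Theta_p(s)=\sum_{l\le p}\beta_l\,\omega_l^{-M}C(\omega_ls)
$$
has sign $(-1)^r$ at $s=s_{p,r}$, for $1\le r\le2m$ and $1\le p\le K$.

We shall use five groups of modes, numbered $0,\dots,4$. Each of the first four has $K$ gates, placed at $t_l=2\epsilon/\omega_l$. The test point $t=\epsilon s_{p,r}$ lies to the right of exactly $p$ gates, at a distance of order $\epsilon$ from all of them. We write $I_a$ for the total intensity of group $a$, taken as a solution on its own, and $\hat I_a$ for its intensity with the gates omitted.

*Step 2: groups $a=0,1,2$.* Put $U=2/(\epsilon\sqrt\nu)$ and $\Omega_l=\omega_l/\epsilon$. Group $a$ has $M+1$ broad modes and $K$ gates, with
$$
b_j=j,\qquad v_j=Uj^2,\qquad w_j=\delta\,j^{2a-4}\left[2+\left(1-\tfrac a2\right)d_j\right],
$$
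$$
b_l=\epsilon^{-2}\beta_l\binom2a\Omega_l^{4-2a},\qquad v_l=-U\Omega_l^2 .
$$
The $b_l$ lie between constant multiples of $\epsilon^{-2}$ and $\epsilon^{-6}$. Hence $b_l^2/(U^2\Omega_l^4)=O(\nu\epsilon^{-6})=O(\delta)$. By (2), the factors between gates tend to 1, and
$$
1-A_{jl}=\nu\beta_l\,j\binom2a\frac{\Omega_l^{4-2a}}{(\Omega_l^2+j^2)^2}\,[1+O(\delta)]=O(\nu).
$$
So Lemma 2 applies at the test points.

For the broad modes alone, $f$ is a polynomial in the $w_j$ with linear part $\sum w_je^{jt}$. Its other coefficients are bounded for $|t|\le1$, since all $A_{jj'}\le1$. Thus the derivative of $\partial_t^3\ln f$ with respect to $w_j$ is $j^3e^{jt}+O(\delta)$.

The first $p$ gates change $w_j$ by $-w_j\sum_{l\le p}(1-A_{jl})+O(\delta\nu^2)$. At a test point we therefore have
$$
I_a'-\hat I_a'=-\delta\nu\sum_{l\le p}\beta_l\sum_j\binom2a\frac{\Omega_l^{4-2a}j^{2a}}{(\Omega_l^2+j^2)^2}\left[2+\left(1-\tfrac a2\right)d_j\right]e^{jt}+O(\delta^2\nu).
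$$
Summing over $a$ with the binomial theorem gives
$$
\sum_{a=0}^2(I_a'-\hat I_a')=-\delta\nu\sum_{l\le p}\beta_l\sum_j\left[2+\frac{d_j}{1+j^2/\Omega_l^2}\right]e^{jt}+O(\delta^2\nu). \tag{10}
$$

*Step 3: group 3.* This group removes the term 2 in the bracket of (10). Take its $n$ broad modes from Lemma 3, with $y_1=0$ and
$$
y_r=-2\delta\sum_{j=1}^{M+1}j^{r-2},\qquad 2\le r\le2n-2 .
$$
Since $2n-3=3M+9$, Taylor's theorem gives, for $t=O(\epsilon)$,
$$
\hat I_3''=-2\delta\sum_{j=1}^{M+1}e^{jt}+O(\delta^2),\qquad \hat I_3'''=O(\delta).
$$
The gates have $v_l=0$ and $b_l=4/(\nu\beta_l)$. Their mutual factors are positive constants, so Lemma 2 applies again.

For a broad mode $j$ of this group, $\ln A_{jl}=-\nu\beta_lb_j+O(\nu^3)$. Hence the first $p$ gates translate the broad profile by $\nu\sum_{l\le p}\beta_l$, up to a relative change $O(\nu^3)$ in the weights. At a test point,
$$
I_3'-\hat I_3'=-\nu\hat I_3''\sum_{l\le p}\beta_l+O(\nu^2\delta+\nu^3)
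=2\delta\nu\sum_{l\le p}\beta_l\sum_{j=1}^{M+1}e^{jt}+O(\delta^2\nu). \tag{11}
$$

*Step 4: group 4.* This group has no gates, and it cancels the undisturbed background. Take its $n$ modes from Lemma 3 with
$$
y_r=-\partial_t^r(\hat I_0+\hat I_1+\hat I_2+\hat I_3)(0),\qquad 1\le r\le2n-2 .
$$
These numbers are $O(\delta)$, so the lemma applies for small $\epsilon$. All broad modes have bounded $b_j$, so their intensities have uniformly bounded derivatives of order $2n-1$. For $t=O(\epsilon)$ it follows that
$$
(\hat I_0+\hat I_1+\hat I_2+\hat I_3+I_4)'=O(\epsilon^{2n-2})=O(\delta^2\nu), \tag{12}
$$
because $2n-2=3M+10$ and $\delta^2\nu=\epsilon^{3M+9}$.

*Step 5: counting.* Let $J=I_0+\dots+I_4$. Adding (10), (11) and (12), and using (9), we obtain
$$
J'(\epsilon s_{p,r})=-\delta\nu\epsilon^M\left[\Theta_p(s_{p,r})+O(\epsilon)\right].
$$
For small $\epsilon$ this is positive for odd $r$ and negative for even $r$. So $J$ has at least $m$ humps in each of the $K$ disjoint intervals $(\epsilon s_{p,1},\epsilon s_{p,2m})$.

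Fix such an $\epsilon$, and combine the five groups by Lemma 1(a). The number of modes is $3(M+1)+2n+4K=108m+15+4K$. ∎

*Proof of Theorem 2.* For $3\le N\le3998$ we have $2N-2\ge N^2/2000$, so Theorem 1 suffices. For $N\ge3999$, apply the proposition with $m=\lfloor(N-15)/216\rfloor$ and $K=27m$. This uses at most $N$ modes and gives at least
$$
27m^2\ge\frac{(N-230)^2}{1728}\ge\frac{N^2}{2000}
$$
humps. Any missing modes are added by Lemma 1(b), which preserves the inequalities (5).

For the second claim, start from a solution with $\lceil N/2\rceil$ modes whose total intensity has at least $h\ge N^2/8000$ humps. For small $\rho$, the function $I+\rho t^2$ also has at least $h$ humps. Lemma 1(b) then adds a mode with at least $h+1$ humps. For large $V$ it preserves the inequalities (5) for the total intensity and for every mode added earlier. Repeating this $\lfloor N/2\rfloor$ times proves the claim. ∎

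The tuning in these proofs does not confine the profiles to exceptional parameter values. The inequalities (5) are strict and finite in number. They therefore hold on an open set of the parameters $k_j,\alpha_j$, throughout some interval $|z|\le z_0$. Solutions of (1) depend continuously on their initial data in $H^1$, and hence uniformly in $t$. So the same number of local maxima survives on that interval under any sufficiently small $H^1$ perturbation of the launched field.

In summary, the nondegenerate soliton of the $N$-CNLS system can have more than $N$ humps for every $N\ge3$, and the largest possible number grows at least quadratically with $N$. The constructions need unequal velocities, so the humps appear while the modes overlap and do not form a stationary profile. Most of the additional humps are very shallow, and we make no claim about their practical use in coding. The constant $1/2000$ has not been optimized. Two questions are left open here: whether $N^2$ is the exact order of growth, and whether more than $N$ humps can occur when all velocities are equal.
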